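\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}_2}
\newcommand{\var}{\operatorname{var}}
\newcommand{\p}{\mathfrak p}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Weinstein's problem on polynomial inequalities for sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down, in every dimension $n$, finitely many polynomials whose signs decide whether an algebraic curvature operator has nonnegative, or positive, sectional curvature. This answers a question of Weinstein. Their number and degrees are $2^{O(n)}$. We also determine the minimal defining polynomial of the cone of nonnegatively curved operators, and compute its degree, which grows like $9^n/\sqrt n$. It follows that exponential degrees cannot be avoided in any description.
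\end{abstract}

\maketitle

\section{Introduction}

A lower bound on sectional curvature imposes one linear inequality on the curvature operator for each tangent $2$-plane. It therefore defines a convex set
\[
\mathfrak R_{\sec\geq k}(n)=\big\{R\in\Sym^2_b(\wedge^2\R^n):\sec_R\geq k\big\},
\]
where the subscript $b$ stands for the first Bianchi identity. By the Tarski--Seidenberg Theorem, finitely many polynomial inequalities determine this set. Weinstein \cite[p.~260]{We} asked to know them explicitly, and noted that quantifier elimination is too long to produce them.

For $n\leq3$, the condition is that $R-k\id$ be positive-semidefinite. For $n=4$, Bettiol, Kummer, and Mendes \cite[Thm.~C]{BKM} used the Finsler--Thorpe trick to show that the set is the closure of a component of the positivity locus of one polynomial of degree $30$. They also gave an exact test of membership; see Fodor \cite{Fo} for related results. For $n\geq5$, they proved that the set is not a spectrahedral shadow, and left its explicit description open.

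We give such a description for all $n\geq3$. Replacing $R$ with $\pm(R-k\id)$, it suffices to treat the bounds $\sec\geq0$ and $\sec>0$.

Let $V_l$ be the space of functions on the oriented Grassmannian $\Gr^+(\R^n)\subset\wedge^2\R^n$ that are restrictions of forms of degree $l$, with its $L^2$ inner product. The map $R\mapsto\sec_R$ identifies $\Sym^2_b(\wedge^2\R^n)$ with $V_2$. The elementary matrices $E_{ij}$ act on $\wedge^2\R^n$ as derivations. Consider the $n^2$ quadratic forms
\[
R_{ij}(\alpha)=2\langle R\alpha,E_{ij}\alpha\rangle,
\]
and let $M_{ij}(R)\colon V_{3n-7}\to V_{3n-5}$ be multiplication by $R_{ij}$. Then
\begin{equation}\label{eq:Delta}
\Delta_n(R)=\det\Big(\sum_{i,j=1}^n M_{ij}(R)\,M_{ij}(R)^*\Big)
\end{equation}
is a homogeneous $\mathsf O(n)$-invariant polynomial of degree $2\dim V_{3n-5}$.

Fix the two positively curved operators $P,P'$ given in \eqref{eq:PP}; a generic pair of positively curved operators works equally well. The polynomial
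\begin{equation}\label{eq:f}
f_{R,s}(u)=\Delta_n(R+sP'+u^2P)\,/\,\Delta_n(P)
\end{equation}
is monic in $u$, of degree $e=4\dim V_{3n-5}$. By Newton's identities, the power sums $\pi_j(R,s)$ of its roots are polynomials in $R$ and $s$. Define polynomials $c_{ij}(R)$ by
\begin{equation}\label{eq:c}
\det\Big(z\id-\big(\pi_{a+b}(R,s)\big)_{0\leq a,b<e}\Big)=\sum_{i,j}c_{ij}(R)\,s^iz^j .
\end{equation}
For $0\leq j\leq e$, let $\varepsilon_j^\pm(R)$ be the sign of the first nonzero term of the sequence $(\pm1)^ic_{ij}(R)$, $i=0,1,\dots$, or $0$ if there is no such term. We write $\var$ for the number of sign changes in a sequence, ignoring zeroes.

\begin{mainthm}\label{thm:A}
For all $n\geq3$ and all $R\in\Sym^2_b(\wedge^2\R^n)$,
\begin{align*}
\sec_R\geq0&\iff\var\big(\varepsilon_j^+(R)\big)_{j=0}^e=\var\big((-1)^j\varepsilon_j^+(R)\big)_{j=0}^e,\\
\sec_R>0&\iff\var\big(\varepsilon_j^-(R)\big)_{j=0}^e=\var\big((-1)^j\varepsilon_j^-(R)\big)_{j=0}^e.
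\end{align*}
There are at most $2^{24n}$ nonzero polynomials $c_{ij}$, each of degree at most $2^{16n}$.
\end{mainthm}

No genericity assumption is made on $R$. In particular, the criterion applies on the boundary of the cone, where the semidefinite algorithm of \cite[Sec.~5]{BKM} may fail to halt.

The second result identifies a polynomial that every description must contain. Following Helton and Vinnikov \cite{HV}, a closed set is an \emph{algebraic interior} with \emph{defining polynomial} $p$ if it is the closure of a connected component of $\{p>0\}$.

\begin{mainthm}\label{thm:B}
For all $n\geq3$, the cone $\mathfrak R_{\sec\geq0}(n)$ is an algebraic interior. Its minimal defining polynomial $\p_n$ is the discriminant of quadratic forms on the Grassmannian of $2$-planes. It is irreducible over $\C$, has the same real zeroes as $\Delta_n$, and its degree $d_n$ is determined, with $d_2=1$, by
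\begin{equation}\label{eq:gf}
\sum_{n\geq2}d_nz^n=\frac{z}{2(3+5z)^2}\left(\frac{1+12z+3z^2}{(1-z)^{3/2}(1-9z)^{1/2}}-1\right).
\end{equation}
Thus $d_n=3,\,30,\,210,\,1719,\,13965$ for $n=3,\dots,7$, and
\[
d_n\sim\frac{9^{\,n+1}}{512\sqrt{2\pi n}}\qquad\text{as } n\to\infty.
\]
\end{mainthm}

By uniqueness of minimal defining polynomials, $\p_4$ is a positive multiple of the polynomial $\operatorname{disc}_x\det(R+x\,*)$ of \cite{BKM}. For generic $R$, the real roots of $\p_n(R-t\id)$ are exactly the critical values of $\sec_R$; see Proposition~\ref{prop:crit}.

The third result shows that the size and the logical form of Theorem~\ref{thm:A} are forced by the problem.

\begin{mainthm}\label{thm:C}
Let $S$ be $\mathfrak R_{\sec\geq0}(n)$ or its interior $\mathfrak R_{\sec>0}(n)$, $n\geq3$.
\begin{enumerate}
\item Every description of $S$ as a Boolean combination of polynomial inequalities involves a nonzero multiple of $\p_n$, hence a polynomial of degree at least $d_n$.
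\item If $n\geq4$, then $S$ is not defined by a finite conjunction of inequalities $g\geq0$, nor by a finite conjunction of inequalities $g>0$.
\item If $n$ is part of the input, it is NP-hard to decide whether a rational curvature operator has a plane of negative sectional curvature.
\end{enumerate}
\end{mainthm}

\subsection*{Discussion of proofs}
The discriminant vanishes on the boundary of the cone, but it also detects \emph{complex} critical planes, which have no bearing on curvature bounds. These cause no trouble at smooth points of the discriminant hypersurface: there the critical plane is unique, so it is real. A general line meets only smooth points, and the parameter $s$ in \eqref{eq:f} moves any given $R$ to such a line. It then remains to count the real roots of one univariate polynomial.

The ingredients are classical. That discriminants bound cones of nonnegative polynomials is explained by Nie \cite{Nie} and by Rostalski and Sturmfels \cite{RS}. The operator in \eqref{eq:Delta} is a Macaulay matrix for the Grassmannian. Infinitesimal perturbations are standard in real algebraic algorithms \cite{BPR,Ca,Re}, which already decide $\sec_R\geq0$ with $2^{O(n)}$ arithmetic operations. The contribution here is the closed form of the inequalities, the degree formula, and the resulting lower bounds.

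Two limitations should be stated. The polynomials $c_{ij}$ are explicit, but too large to expand in practice. Moreover, these results concern quantifier-free descriptions only. They do not determine the least dimension of a counter-example to the Helton--Nie Conjecture, a deeper question raised by the examples in \cite{BKM,Sch}.

\section{Preliminaries}

Throughout, $n\geq3$ and $\mathcal C=\mathfrak R_{\sec\geq0}(n)\subset V_2$. This is a closed convex cone, with interior $\mathfrak R_{\sec>0}(n)$.

\subsection{Grassmannians and curvature operators}
Let $X\subset\mathbb P(\wedge^2\C^n)$ be the Grassmannian of $2$-planes, which is smooth of dimension $m=2n-4$. Its real points are Zariski dense, so $\bigoplus_lV_l$ is its real homogeneous coordinate ring. This ring is Cohen--Macaulay \cite{BV}. By Weyl's dimension formula,
\begin{equation}\label{eq:dim}
\dim V_l=\frac1{l+1}\binom{l+n-1}{n-1}\binom{l+n-2}{n-2}.
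\end{equation}
The right side is a polynomial in $l$ of degree $m$ that vanishes at $l=-1,\dots,-(n-1)$. Therefore,
\begin{equation}\label{eq:hilb}
\sum_{l\geq0}(\dim V_l)\,t^l=\frac{h(t)}{(1-t)^{2n-3}},\qquad \deg h\leq m-(n-1)=n-3.
\end{equation}

\begin{definition}
A point $[\alpha]\in X$ is a \emph{singular plane} of $R\in V_2\otimes\C$ if $R_{ij}(\alpha)=0$ for all $i,j$.
\end{definition}

The group $\mathsf{GL}(n,\C)$ is transitive on nonzero decomposable bivectors, and $R_{ij}$ is the derivative of the quadratic form $\langle R\alpha,\alpha\rangle$ along $E_{ij}$. Also, $\sum_iR_{ii}(\alpha)=4\langle R\alpha,\alpha\rangle$. Thus the singular planes are the points at which the section of $\mathcal O_X(2)$ defined by $R$ vanishes together with its differential.

If $R$ is real, its real singular planes are the critical points of $\sec_R$ with value $0$. In particular:
\begin{equation}\label{eq:basic}
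\text{each }R\in\partial\mathcal C\text{ has a real singular plane, and no }R\in\operatorname{int}\mathcal C\text{ has one.}
\end{equation}

\subsection{Discriminants}
Let $Y$ be a smooth irreducible complex projective variety of dimension $m\geq1$ that contains no line, and let $L$ be its hyperplane class. Let $Y^\vee$ be the variety of hyperplanes tangent to $Y$. We use the following facts from \cite[Ch.~1, \S1 and Ch.~2, \S3]{GKZ}:
\begin{enumerate}
\item[(D1)] $Y^\vee$ is an irreducible hypersurface;
\item[(D2)] a hyperplane that is a smooth point of $Y^\vee$ is tangent to $Y$ at exactly one point;
\item[(D3)] $\deg Y^\vee=\int_Y c(\Omega^1_Y)\,(1-L)^{-2}$.
\end{enumerate}

We apply these to $X$ embedded by quadratic forms. All curves in this embedding have even degree, so none is a line. The cone over the dual variety is
\[
\mathcal D=\{R\in V_2\otimes\C: R\text{ has a singular plane}\}.
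\]
It is stable under all field automorphisms of $\C$. Hence it is the zero set of a homogeneous polynomial $\p_n$ with rational coefficients that is irreducible over $\C$. The sign of $\p_n$ is fixed in Section~\ref{sec:interior}.

\begin{lemma}\label{lem:smooth}
If $R\in V_2$ is a smooth point of $\mathcal D$, then $R$ has a real singular plane. In particular, $R\notin\operatorname{int}\mathcal C$.
\end{lemma}

\begin{proof}
Complex conjugation preserves the set of singular planes of $R$. By (D2), this set is a single point, which is therefore real. Now apply \eqref{eq:basic}.
\end{proof}

\subsection{Counting real roots}
We use two classical results; see \cite[Ch.~2 and 4]{BPR}.
\begin{enumerate}
\item[(R1)] If $f\in\R[u]$ is monic of degree $e$, and $\pi_j$ are the power sums of its complex roots, then the signature of $(\pi_{a+b})_{0\leq a,b<e}$ is the number of distinct real roots of $f$ (Hermite).
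\item[(R2)] A real symmetric matrix with characteristic polynomial $\sum_j\gamma_jz^j$ has signature $\var(\gamma_j)-\var((-1)^j\gamma_j)$ (Descartes).
\end{enumerate}

\section{Explicit inequalities}

In this section, we prove Theorem~\ref{thm:A}.

\subsection{A determinant detecting singular planes}

\begin{proposition}\label{prop:Delta}
A real operator $R\in V_2$ has $\Delta_n(R)=0$ if and only if $\p_n(R)=0$.
\end{proposition}

\begin{proof}
The kernel of $\sum M_{ij}M_{ij}^*$ is the orthogonal complement of the sum of the images of the $M_{ij}$. Thus $\Delta_n(R)\neq0$ if and only if the ideal generated by the $R_{ij}$ contains $V_{3n-5}$. This condition is unchanged by complexification.

If $R$ has a singular plane, every element of the ideal vanishes there. Some element of $V_{3n-5}$ does not, so $\Delta_n(R)=0$.

If $R$ has no singular plane, the $R_{ij}$ have no common zero on $X$. The same is then true of $m+1=2n-3$ general complex linear combinations of them. These form a homogeneous system of parameters, hence a regular sequence, since the coordinate ring is Cohen--Macaulay. By \eqref{eq:hilb}, the quotient by this sequence has Hilbert series
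\[
h(t)\,\frac{(1-t^2)^{2n-3}}{(1-t)^{2n-3}}=h(t)(1+t)^{2n-3}.
\]
This is a polynomial of degree at most $3n-6$. The quotient therefore vanishes in degree $3n-5$, and $\Delta_n(R)\neq0$.
\end{proof}

The group $\mathsf O(n)$ acts orthogonally on each $V_l$, and on the space of $n\times n$ matrices, in which the $E_{ij}$ are orthonormal. It follows that $\sum M_{ij}M_{ij}^*$ depends equivariantly on $R$, so $\Delta_n$ is $\mathsf O(n)$-invariant.

\subsection{A general pencil}

\begin{definition}
A pair $P,P'\in\operatorname{int}\mathcal C$ is \emph{admissible} if $\p_n(P)\neq0$ and the polynomial $t\mapsto\p_n(P'+tP)$ has only simple complex roots.
\end{definition}

Since $\p_n$ is irreducible, a general line meets $\mathcal D$ transversally. So admissibility of a pair in $\operatorname{int}\mathcal C$ amounts to the nonvanishing of a nonzero polynomial in $(P,P')$ with rational coefficients. In particular, admissible pairs form a dense open set, and rational admissible pairs exist.

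To exhibit a specific pair, let $\ell_1,\dots,\ell_K$ be the Pl\"ucker coordinates together with all sums of two distinct Pl\"ucker coordinates. Let $p_1<p_2<\cdots$ be the primes, and set
\begin{equation}\label{eq:PP}
P=\sum_{\nu=1}^K\exp(\sqrt{p_\nu})\,\ell_\nu^2,\qquad
P'=\sum_{\nu=1}^K\exp(\sqrt{p_{K+\nu}})\,\ell_\nu^2 .
\end{equation}
Both forms are positive on $\Gr^+(\R^n)$. The squares $\ell_\nu^2$ are rational and span $V_2$. The $2K$ coefficients are algebraically independent over $\Q$ by the Lindemann--Weierstrass Theorem \cite[Thm.~1.4]{Ba}. Hence \eqref{eq:PP} is admissible.

From now on, $(P,P')$ is any admissible pair. By Proposition~\ref{prop:Delta}, $\Delta_n(P)\neq0$, so \eqref{eq:f} is well defined.

\begin{proposition}\label{prop:key}
Let $R\in V_2$. For all but finitely many $s\in\R$, the polynomial $f_{R,s}$ has no real root if and only if $\sec_{R+sP'}>0$.
\end{proposition}

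\begin{proof}
Write $R_s=R+sP'$. The polynomial $t\mapsto\p_n(R_s+tP)$ has degree $d_n$ and leading coefficient $\p_n(P)$. Its discriminant is a homogeneous polynomial in $R_s$, which does not vanish at $P'$ by admissibility. As a polynomial in $s$, this discriminant has its value at $P'$ as leading coefficient, so it is not identically zero. Let $s$ be any number at which it does not vanish.

Suppose $R_s\notin\operatorname{int}\mathcal C$. Since $R_s+tP\in\operatorname{int}\mathcal C$ for large $t$, there is $t\geq0$ with $R_s+tP\in\partial\mathcal C$. By \eqref{eq:basic} and Proposition~\ref{prop:Delta}, $\sqrt t$ is a root of $f_{R,s}$.

Conversely, suppose $u$ is a real root of $f_{R,s}$. By Proposition~\ref{prop:Delta}, $t=u^2$ is a root of $\p_n(R_s+tP)$, and it is simple by the choice of $s$. So the differential of $\p_n$ at $R_s+u^2P$ is nonzero, and this is a smooth point of $\mathcal D$. Lemma~\ref{lem:smooth} gives $R_s+u^2P\notin\operatorname{int}\mathcal C$. As $P\in\mathcal C$, it follows that $R_s\notin\operatorname{int}\mathcal C$.
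\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By compactness of the Grassmannian, $\sec_R\geq0$ if and only if $\sec_{R+sP'}>0$ for all small $s>0$. Likewise, $\sec_R>0$ if and only if $\sec_{R-sP'}>0$ for all small $s>0$.

By Proposition~\ref{prop:key} and (R1), these conditions hold if and only if the Hankel matrix in \eqref{eq:c} has signature zero at $(R,s)$, respectively $(R,-s)$, for all small $s>0$. The coefficient of $z^j$ in its characteristic polynomial is $\sum_i c_{ij}(R)(\pm s)^i$. For small $s>0$, this number has sign $\varepsilon_j^\pm(R)$. Both equivalences now follow from (R2).

It remains to estimate the size. By \eqref{eq:dim},
\[
e\leq4\binom{4n-6}{n-1}\binom{4n-7}{n-2}\leq2^{8n}.
\]
The polynomial $f_{R,s}(u)$ is homogeneous if $R$ and $s$ have weight $1$ and $u$ has weight $\frac12$. So $\pi_j$ vanishes for odd $j$, and is homogeneous of degree $j/2$ in $(R,s)$ for even $j$. Every principal minor of the Hankel matrix thus has degree at most $e(e-1)/2$. This leaves at most $e^3$ nonzero polynomials $c_{ij}$, each of degree at most $e^2$.
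\end{proof}

\subsection{An invariant test for generic operators}
The auxiliary pencil is not needed if $R$ is generic.

\begin{proposition}\label{prop:crit}
For all $R\in V_2$ outside a proper algebraic subset, the real roots of $t\mapsto\Delta_n(R-t\id)$, or equivalently of $t\mapsto\p_n(R-t\id)$, are exactly the critical values of $\sec_R$. For such $R$, the smallest and largest real roots are $\min\sec_R$ and $\max\sec_R$.
\end{proposition}

\begin{proof}
Since $\sec_{\id}\equiv1$, a number $t$ is a critical value of $\sec_R$ if and only if $R-t\id$ has a real singular plane. Thus every critical value is a root.

The polynomial $\p_n(R-t\id)$ is irreducible in $\C[R,t]$, being obtained from $\p_n(R)$ by a linear change of variables. It has positive degree in $t$: otherwise, its vanishing at $t=\min\sec_R$ would force $\p_n(R)=0$ for all real $R$. By Gauss' Lemma, its discriminant with respect to $t$ is a nonzero polynomial in $R$. If neither this discriminant nor the leading coefficient vanishes at $R$, then all roots are simple. Lemma~\ref{lem:smooth} then shows that each real root is a critical value.
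\end{proof}

\section{The minimal defining polynomial}\label{sec:interior}

In this section, we prove Theorem~\ref{thm:B}.

\subsection{The cone as an algebraic interior}

\begin{proposition}\label{prop:interior}
After possibly changing the sign of $\p_n$, the cone $\mathcal C$ is an algebraic interior with defining polynomial $\p_n$. Every polynomial that vanishes on $\partial\mathcal C$ is divisible by $\p_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, the set $\mathcal D\cap\operatorname{int}\mathcal C$ lies in the singular locus of $\mathcal D$. It is therefore a relatively closed semialgebraic subset of $\operatorname{int}\mathcal C$ of real codimension at least $2$. Its complement $U$ in $\operatorname{int}\mathcal C$ is connected and dense, so we may choose the sign with $\p_n>0$ on $U$.

By \eqref{eq:basic}, $\p_n$ vanishes on $\partial\mathcal C$. Thus $U=\mathcal C\cap\{\p_n>0\}$ is both open and closed in $\{\p_n>0\}$. It is a connected component, and its closure is $\mathcal C$.

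Finally, $\partial\mathcal C$ is semialgebraic of real codimension $1$ in $V_2$. Its complex Zariski closure is a hypersurface contained in $\mathcal D$, hence equal to $\mathcal D$ by (D1). The divisibility statement follows from the Nullstellensatz.
\end{proof}

Every defining polynomial of $\mathcal C$ vanishes on $\partial\mathcal C$. Hence $\p_n$ is the minimal one.

\subsection{The degree}

\begin{proposition}\label{prop:degree}
The degrees $d_n=\deg\p_n$ satisfy \eqref{eq:gf}.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the tautological bundle of $X$, and set $a=c_1(\mathcal S^*)$ and $b=c_2(\mathcal S^*)$. The tangent bundle has class $n[\mathcal S^*]-[\mathcal S^*\otimes\mathcal S]$, so
\[
c(TX)=\frac{(1+a+b)^n}{1-a^2+4b}.
\]
Apply (D3) with $L=2a$. Since $m$ is even, we may change the sign of every class of odd degree, which gives
\begin{equation}\label{eq:dn}
d_n=\int_X\frac{(1+a+b)^n}{(1-a^2+4b)(1+2a)^2}.
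\end{equation}
For $n=2$, the right side equals $1$, in agreement with the convention $d_2=1$.

The class $b$ is that of the Grassmannian of a hyperplane in $\C^n$. Thus $\int_Xa^{2j}b^{n-2-j}$ is the degree of the Grassmannian of $2$-planes in $\C^{j+2}$, which is the Catalan number $C_j$ \cite[Ch.~4]{EH}. Set
\[
C(x)=\sum_{j\geq0}C_jx^j=\frac{1-\sqrt{1-4x}}{2x}.
\]
Now regard $a$ and $b$ as complex variables. Then \eqref{eq:dn} reads
\[
d_n=\frac1{(2\pi i)^2}\oint_{|a|=\frac14}\oint_{|b|=\frac1{100}}
\frac{C(b/a^2)\,(1+a+b)^n}{(1-a^2+4b)(1+2a)^2}\,\frac{db}{b^{\,n-1}}\,\frac{da}{a}.
\]
For $n=0,1$, this integral vanishes, as the integrand is holomorphic in $b$.

Multiply by $z^n$, with $|z|$ small, and sum over $n\geq0$. The only pole in the disc $|b|<\frac1{100}$ is then the simple pole at $b=w(1+a)$, where $w=z/(1-z)$. Taking its residue, we obtain
\begin{equation}\label{eq:oneint}
\sum_{n\geq2} d_nz^n=\frac{w(1+w)}2\cdot\frac1{2\pi i}\oint_{|a|=\frac14}\frac{a-\rho(a)}{(1+4w-a)(1+2a)^2}\,da.
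\end{equation}
Here $\rho(a)=\sqrt{a^2-4w(1+a)}$ is the branch that is holomorphic on $|a|\geq\frac14$ and asymptotic to $a$.

The integrand is $O(|a|^{-3})$ at infinity, and has two poles outside the contour. At $a=1+4w$ we have $\rho=1$, so the residue is
\[
-\frac{4w}{(3+8w)^2}.
\]
Set $\kappa=\sqrt{1-8w}$. At $a=-\frac12$ we have $\rho=-\kappa/2$ and $\rho'=(1+4w)/\kappa$, so the residue is
\[
\frac{1-(1+4w)/\kappa}{2(3+8w)}+\frac{\kappa-1}{2(3+8w)^2}.
\]
The normalized integral in \eqref{eq:oneint} is minus the sum of these residues. Therefore,
\[
\sum_{n\geq2} d_nz^n=\frac{w(1+w)}{2(3+8w)^2}\left(\frac{1+14w+16w^2}{\sqrt{1-8w}}-1\right).
\]
Substituting $w=z/(1-z)$ gives \eqref{eq:gf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of (D1) and Propositions~\ref{prop:Delta}, \ref{prop:interior}, and \ref{prop:degree}, only the numerical statements remain. The last series above equals
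\[
(1+w)\big(w^2+24w^4+80w^5+864w^6+5376w^7+\cdots\big).
\]
Since $(1+w)w^j=\sum_n\binom njz^n$, this gives the listed values.

The singularity of \eqref{eq:gf} nearest to the origin is $z=\frac19$, where the function is asymptotic to $\frac{9}{512\sqrt2}(1-9z)^{-1/2}$. The asymptotic formula for $d_n$ follows by singularity analysis \cite[Ch.~VI]{FS}.
\end{proof}

\section{Lower bounds}

In this section, we prove Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:C} (1)]
Suppose $S$ is determined by the signs of nonzero polynomials $g_1,\dots,g_r$. If none of them vanished at some point of $\partial\mathcal C$, then membership in $S$ would be constant near that point, which is false. So $g_1\cdots g_r$ vanishes on $\partial\mathcal C$. By Proposition~\ref{prop:interior} and irreducibility, $\p_n$ divides some $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} (2)]
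As $\mathcal C$ is not open and $\operatorname{int}\mathcal C$ is not closed, there are two cases to consider.

First, suppose $\operatorname{int}\mathcal C=\{g_1>0,\dots,g_r>0\}$. By (1), some $g_i$ is divisible by $\p_n$, so $\p_n$ has no zero in $\operatorname{int}\mathcal C$. However, if $n\geq4$, there is a totally isotropic plane $\alpha=v\wedge v'$ in $\C^n$. It satisfies $\langle\alpha,E_{ij}\alpha\rangle=0$ for all $i,j$, so it is a singular plane of $\id$. Thus $\p_n(\id)=0$, a contradiction.

For the closed cone, consider the affine plane of operators given in Pl\"ucker coordinates by
\[
R^{a,b}=x_{13}^2+2a\,x_{13}x_{24}+b\,x_{24}^2+(x_{14}-x_{23})^2+2x_{12}^2+2x_{34}^2 .
\]
Only indices up to $4$ occur, so nonnegativity can be tested in dimension $4$. By the Finsler--Thorpe trick \cite[Sec.~3]{BKM}, $R^{a,b}\in\mathcal C$ if and only if, for some $\mu\in\R$, the quadratic form
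\[
R^{a,b}+4\mu\,(x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23})
\]
is positive-semidefinite. This form splits into three binary forms, which are positive-semidefinite if and only if $b\geq(a-2\mu)^2$, $0\leq\mu\leq1$, and $|\mu|\leq1$, respectively. Hence the plane meets $\mathcal C$ in
\[
T=\big\{(a,b): b\geq\operatorname{dist}(a,[0,2])^2\big\}.
\]

Suppose $T=\{g_1\geq0,\dots,g_r\geq0\}$, with all $g_i$ nonzero. Write $g_i=(b-a^2)^{e_i}h_i$, where $b-a^2$ does not divide $h_i$. The arc $b=a^2$, $a<0$, lies in $\partial T$, and contains a point at which no $h_i$ vanishes. Looking near that point, we see that some $e_i$ is odd. But then $g_i$ changes sign at a general point of the arc $b=a^2$, $0<a<2$, which lies in the interior of $T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} (3)]
It is NP-hard to decide whether a rational biquadratic form takes a negative value; see \cite{LNQY} and \cite{AOPT}. Write such a form as $Q(x\otimes y)$, where $x\in E=\R^p$, $y\in F=\R^q$, and $Q$ is a quadratic form on $E\otimes F$. Let $N$ be the sum of the absolute values of the entries of the matrix of $Q$, which bounds its operator norm. Decompose each $\alpha\in\wedge^2(E\oplus F)$ as
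\[
\alpha=\alpha_E+\alpha_0+\alpha_F\in\wedge^2E\oplus(E\otimes F)\oplus\wedge^2F,
\]
and let $R$ be the curvature operator in dimension $p+q$ with
\[
\sec_R(\alpha)=Q(\alpha_0)+N\big(|\alpha_E|^2+|\alpha_F|^2\big).
\]
It can be computed in polynomial time. We claim that $\sec_R\geq0$ if and only if the biquadratic form is nonnegative.

One implication follows by taking $\alpha=x\wedge y$. For the other, choose an orthonormal basis $x_1+y_1$, $x_2+y_2$ of a given plane that diagonalizes the squared norm of the projection onto $E$. Then $x_1\perp x_2$ and $y_1\perp y_2$. It follows that
\[
\alpha_0=x_1\otimes y_2-x_2\otimes y_1,\qquad|\alpha_E|=|x_1||x_2|,\qquad|\alpha_F|=|y_1||y_2|.
\]
If $Q$ is nonnegative on decomposable tensors, then
\[
Q(\alpha_0)\geq-2N|x_1||y_2||x_2||y_1|\geq-N\big(|\alpha_E|^2+|\alpha_F|^2\big).
\]
Hence $\sec_R\geq0$.
\end{proof}

\end{document}
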